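\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
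\newcommand{\sC}{\mathscr C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\Wh}{\widehat W}
\newcommand{\Fh}{\widehat F}
\newcommand{\Uh}{\widehat U}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\lm}[1]{{}_{\la}{#1}_{\mu}}
\newcommand{\step}[1]{\smallskip\noindent\fbox{#1}\ }

\title{Coulomb branches and Steinberg algebras as rings of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Webster's theorem that the algebras controlling
Gelfand-Tsetlin modules over a quantized Coulomb branch are convolution
algebras of Steinberg varieties. Both algebras act faithfully on a polynomial
ring, and after localizing at a weight they become the same ring of operators:
those preserving the local ring and one principal ideal in it. The proof needs
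no generators and relations, no fixed loci in the affine flag variety, and no
comparison of convolution products. It also covers weights with disconnected
centralizer, where the original statement has to be modified.

As an application, we show without a computer that the fiber over a
Gelfand-Tsetlin pattern for $\mathfrak{gl}_n$ contains an infinite-dimensional
module exactly when $n\geq 6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group, normal in a group $Q$ with
$Q/G$ a torus, and let $N$ be a representation of $Q$. Fix maximal tori
$T\subset T_Q$, with Weyl group $W$, and a field $\Bbbk$ of characteristic
$0$. Put
\[
\ft=X_*(T_Q)\otimes\Bbbk,\qquad \La=\Bbbk[\ft],\qquad \Gamma=\La^W,\qquad
L=\operatorname{Frac}(\La),\qquad \cM=X_*(T).
\]
The group $\Wh=W\ltimes\cM$ acts on $\ft$ by affine transformations. We write
$U\supset\Gamma$ for the quantized Coulomb branch of
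Braverman-Finkelberg-Nakajima \cite{BFN} at $\hbar=1$, and $F\supset\La$ for
its Iwahori version. The characters of $Q/G$ are central in both, and are
called {\bf flavor parameters}.

A point $\la\in\ft$ has a maximal ideal $\fm_\la\subset\La$ and finite
stabilizers $W_\la\subset\Wh_\la$ in $W$ and $\Wh$. Let
$\mathsf m_\la=\fm_\la\cap\Gamma$ and $\fn_\la=\fm_\la\cap\La^{\Wh_\la}$. A
finitely generated $F$-module is {\bf Gelfand-Tsetlin} if it is the sum of its
generalized weight spaces $\cW_\la$ for $\La$, and likewise for $U$ and
$\Gamma$. By Drozd-Futorny-Ovsienko \cite{DFO}, these modules are governed by
\[
\lm{\Fh}=\varprojlim F/(\fm_\la^kF+F\fm_\mu^k),\qquad
\lm{\Uh}=\varprojlim U/(\mathsf m_\la^kU+U\mathsf m_\mu^k).
\]
An element of $\lm\Fh$ gives a natural map $\cW_\mu\to\cW_\la$ (apply a
representative, then project), and the product is composition; the same goes
for $U$. The ideal $\fn_\la$ acts on both spaces, since $\La^{W_\la}$ and
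$\Gamma$ have the same completion at $\la$. The quotients by $\fn_\la$ are
denoted $\lm{F^{(1)}}$ and $\lm{U^{(1)}}$. When $\la=\mu$, their simple
modules correspond to the simple Gelfand-Tsetlin modules in which the weight
$\la$ occurs, the {\bf fiber} over $\la$.

\begin{Question}
What are these algebras and bimodules?
\end{Question}

\subsection{Coulomb branches}\label{sec:intro-coulomb}
Webster answered this in \cite[Th.~4.4]{Web}, and our purpose is to give a
simpler proof of his answer. Fix a coset $\sC\subset\ft$ of $\cM$. It is
enough to treat $\la,\mu\in\sC$: the bimodules vanish between different
$\Wh$-orbits, and the units $W\subset F$ carry any weight in $\Wh\cdot\sC$
into $\sC$.

Let $W'\subset W$ be the stabilizer of $\sC$. Let $G'\subset G$ be generated
by $T$, the root subgroups for the roots which are integral on $\sC$, and
lifts of $W'$, and put $Q'=G'T_Q$. Thus $N_{G'}(T)/T=W'$. For $\Bbbk=\C$, the
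group $G'$ is the centralizer of $\exp(2\pi i\la)$ for any $\la\in\sC$.

For $\la\in\sC$, let $P_\la\subset (G')^\circ$ be the parabolic whose roots
are those with $\al(\la)\in\Z_{\leq0}$, and choose a Borel
$T\subset B_\la\subset P_\la$. Let $N^-_\la$ be the sum of the $T_Q$-weight
spaces $N_\vp$ with $\vp(\la)\in\Z_{\leq 0}$. Define the $Q'$-varieties
\[
X_\la=G'\times^{B_\la}N^-_\la,\qquad Y_\la=G'\times^{P_\la}N^-_\la,\qquad
\lm\bX=X_\la\times_NX_\mu,\qquad \lm\bY=Y_\la\times_NY_\mu .
\]
Throughout, $H_*$ is Borel-Moore homology over $\Bbbk$, and $\widehat H_*$ is
its completion by degree.

\begin{itheorem}[Webster]\label{th:A}
The algebra $U$ is a principal Galois order. For $\la,\mu\in\sC$ there are
isomorphisms, taking products to convolution,
\begin{equation}\label{eq:equivariant}
\lm\Fh\cong\widehat H^{Q'}_*(\lm\bX),\qquad
\lm\Uh\cong\widehat H^{Q'}_*(\lm\bY).
\end{equation}
If $G'$ is connected, they induce isomorphisms
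\begin{equation}\label{eq:ordinary}
\lm{F^{(1)}}\cong H_*(\lm\bX),\qquad \lm{U^{(1)}}\cong H_*(\lm\bY).
\end{equation}
If the flavor parameters are specialized to their values on $\sC$, the same
holds with $G'$ in place of $Q'$.
\end{itheorem}

Summing over $\la,\mu$ in a set of weights gives the matrix form of the
theorem stated in the introduction of \cite{Web}. That paper uses the
connected group with the integral roots, and identifies $\Wh_\la$ with its
Weyl group. This identification amounts to the connectedness of $G'$, which is
automatic for integral weights and for products of general linear groups. When
it fails, so does the statement of \cite[Th.~4.4]{Web} (Remark
\ref{rem:disconnected}), and \eqref{eq:equivariant} is the correct replacement.

\subsection{Rings of operators}
The proof in \cite{Web} is a reference to \cite{WebK}, where both sides are
embedded in larger categories, these are presented by generators and
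relations, and the presentations are matched. Presentations also underlie the
proofs for quivers in \cite{KTWWY,SW}. A second argument, due to Nakajima and
modeled on \cite{VV10}, is sketched in \cite{Web}. It localizes to a fixed
locus in the affine flag variety, and must then be shown to respect
convolution. Varagnolo and Vasserot carry out such a localization for
$K$-theoretic quiver gauge theories in \cite{VV25}.

We show instead that both sides are equal to a single set of operators
(Theorem \ref{th:equal}). Move $\la$ and $\mu$ to the origin, let $O$ be the
local ring there, and let $\ep_\la$ be the product of the weights of
$N^-_\la$. Then both sides consist of the operators $\sum_{w\in W'}f_ww$, with
poles only along roots, which send $O$ to $O$ and $\ep_\mu O$ to $\ep_\la O$.
One lemma (Lemma \ref{lem:geometry}) shows that both sides satisfy these
conditions and computes their leading terms. Another (Lemma
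\ref{lem:recognition}) shows that the conditions allow no other leading terms.
The isomorphism is the identity on operators, so it respects products.

Descriptions of this kind have a long history, beginning with the nil-Hecke
ring of Kostant and Kumar \cite{KK} and the residue construction of
Ginzburg-Kapranov-Vasserot \cite{GKV}. The idea that matter is recorded by a
second regularity condition, once a scaling parameter has been added, is
Teleman's \cite{Tel}; see also \cite{GW}. The closest work is by Cri\c{s}an
\cite{Cri}, who describes Steinberg algebras and Iwahori Coulomb branches as
intersections of two nil-Hecke algebras, and by Klyuev \cite{Kly}, who
describes $U$ by residues. Lemma \ref{lem:recognition} is a local form of
their leading term argument, which we prove directly. What we add is that the
conditions for the loop group become, at a weight, literally the conditions
for $G'$, and that this proves Theorem \ref{th:A}.

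\subsection{A conjecture of Mazorchuk}
Webster also settled a conjecture of Mazorchuk, as follows
\cite[Th.~6.2]{Web}.

\begin{itheorem}[Webster]\label{th:B}
The fiber of $U(\mathfrak{gl}_n)$ over a Gelfand-Tsetlin pattern contains an
infinite-dimensional simple module if and only if $n\geq6$.
\end{itheorem}

His proof uses a computer for $n=5$. In Section \ref{sec:mazorchuk} we replace
this by a short inequality for permutations.

\section{Generalities on skew group rings}\label{sec:generalities}

The skew group ring $L\#\Wh$ acts faithfully on $L$, and its elements
$f=\sum f_ww$ are determined by their values on $\La$. For $C\subset\Wh$, put
$f_C=\sum_{w\in C}f_ww$. The results of this section are short forms of
arguments in \cite{FO} and \cite[\S2]{Web}.

\subsection{Truncation}
Given a prime $\fp\subset\La$, call $v,w\in\Wh$ {\bf congruent modulo $\fp$}
if $v(b)-w(b)\in\fp$ for all $b\in\La$. This means that $v^{-1}$ and $w^{-1}$
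agree on the zero locus of $\fp$.

\begin{Lemma}\label{lem:truncation}
If $C$ is a congruence class modulo $\fp$, then $f_C$ lies in the bimodule
$\La_\fp f\La$. In particular, if $f(\La)\subset\La_\fp$, then
$f_C(\La)\subset\La_\fp$.
\end{Lemma}

\begin{proof}
For $w\in C$ and $v\notin C$, choose $b$ with $u=w(b)-v(b)\notin\fp$. The
operation $p_{w,v}\colon g\mapsto u^{-1}(gb-v(b)g)$ rescales each coefficient
of $g$. It fixes that of $w$ and kills that of $v$. Taking products over the
support of $f$, the operation
$1-\prod_{w\in C}\bigl(1-\prod_{v\notin C}p_{w,v}\bigr)$ sends $f$ to $f_C$.
\end{proof}

\subsection{The fiber}
Here $F$ may be any subalgebra of $L\#\Wh$ containing $\La$ and $W$, and
$U=eFe$, where $e$ is the averaging idempotent of $W$. Put
\[
\lm\Wh=\{w\in\Wh\mid w\mu=\la\},\qquad \lm F=F\cap L\cdot\lm\Wh .
\]
The nonempty sets ${}_\la\Wh_\nu$ are the congruence classes modulo $\fm_\la$.
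Hence Lemma \ref{lem:truncation} gives a decomposition of bimodules
\begin{equation}\label{eq:split}
\La_{\fm_\la}F=\bigoplus_\nu M_\nu,\qquad M_\nu=\La_{\fm_\la}\cdot{}_\la F_\nu .
\end{equation}

\begin{Lemma}\label{lem:completion}
The space $\lm\Fh$ is the $\fm_\la$-adic completion of the left module
$\lm F$. Its product is the continuous extension of the product in $F$.
\end{Lemma}

\begin{proof}
All elements of ${}_\la\Wh_\nu$ induce the same isomorphism
$\La^{\Wh_\nu}\to\La^{\Wh_\la}$. Therefore $\fn_\la f=f\fn_\nu$ for
$f\in M_\nu$. Moreover, $\nu$ is the only zero of $\fn_\nu\La$. If
$\nu\neq\mu$, then $\La=\fn_\nu^k\La+\fm_\mu^k$, so
$M_\nu=\fm_\la^kM_\nu+M_\nu\fm_\mu^k$, and this summand of \eqref{eq:split}
contributes nothing to $\lm\Fh$. If $\nu=\mu$, choose $j$ with
$\fm_\mu^j\subset\fn_\mu\La$. Then $M_\mu\fm_\mu^{jk}\subset\fm_\la^kM_\mu$,
which gives the first claim.

The relation $\fn_\la f=f\fn_\mu$ also shows that multiplication is
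continuous, and that $f\in\lm F$ sends $\cW_\mu$ into $\cW_\la$ with no need
to project. This gives the second.
\end{proof}

Let $e_\la$ be the averaging idempotent of $W_\la$.

\begin{Lemma}\label{lem:spherical}
We have $\lm\Uh\cong e_\la\,\lm\Fh\, e_\mu$, compatibly with products.
\end{Lemma}

\begin{proof}
Since $\Gamma$ commutes with $e$, the Chinese remainder theorem gives
\[
\lm\Uh=e\Bigl(\bigoplus_{\la'\in W\la,\ \mu'\in W\mu}{}_{\la'}\Fh_{\mu'}\Bigr)e .
\]
Let $1_\la$ be the projection to the weight $\la$, and let $c_\la=[W:W_\la]$.
From $w1_\la=1_{w\la}w$ we get $c_\la1_\la e1_\la=e_\la1_\la$ and
$c_\la e1_\la e=e$ on the weights in $W\la$. So
$x\mapsto c_\la1_\la x1_\mu$ is multiplicative, with inverse
$y\mapsto c_\mu eye$.
\end{proof}

\section{The finite Weyl group case}\label{sec:finite}

We now consider the linear action of $W'$ near the origin. Let $O=\La_{\fm_0}$
and let $\Delta$ be the product of a set of positive roots of $G'$. Write
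$\eu(V)$ for the product of the weights of a torus representation $V$, and put
$\ep_\la=\eu(N^-_\la)$. In this section we assume:
\begin{itemize}
\item[$(\star)$] Some central cocharacter $z$ of $Q$ acts on $N$ with weight $1$.
\end{itemize}
Every weight of $N$ takes the value $1$ on $z$, and every root takes the value
$0$. So the distinct weights of $N$ and the positive roots of $G'$ are
pairwise non-associate primes of $O$.

\begin{Definition}
For $\la,\mu\in\sC$, let
\[
\lm\cD=\Bigl\{f=\sum_{w\in W'}f_ww \Bigm| f_w\in O[\Delta^{-1}],\quad
f(O)\subset O,\quad f(\ep_\mu O)\subset\ep_\la O\Bigr\}.
\]
\end{Definition}

Any $f\in L\#W'$ commutes with $W'$-invariant functions, and every element of
$O$ is a polynomial divided by an invariant unit. Consequently, for
$a,a'\in\La$,
\begin{equation}\label{eq:extend}
f(a\La)\subset a'\La\quad\Longrightarrow\quad f(aO)\subset a'O .
\end{equation}
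Choose any total order on $W'$, and set
\[
n_w=\eu\bigl(N^-_\la/(N^-_\la\cap wN^-_\mu)\bigr),\qquad
d_w=\prod_{\al>0,\ s_\al w<w}\al ,
\]
where $\al$ runs over roots of $G'$. The {\bf leading term} of $f\neq0$ is
$f_ww$, for the largest $w$ with $f_w\neq0$.

\begin{Lemma}\label{lem:recognition}
Suppose that for each $w\in W'$ we are given an element of $\lm\cD$ whose
leading term is $(n_w/d_w)\,w$, up to a unit of $O$. Then these elements are
an $O$-basis of $\lm\cD$.
\end{Lemma}

\begin{proof}
By induction on the order, it suffices to show that if $f\in\lm\cD$ has
leading term $f_ww$, then $d_wf_w\in n_wO$. Since $O$ is factorial and $f_w$
has poles only along roots, we need only look at two kinds of primes.

\step{A root $\al$:} The only elements of $W'$ which fix $\ker\al$ pointwise
are $1$ and $s=s_\al$. So the elements of $W'$ congruent to $w$ modulo $(\al)$
are $w$ and $sw$. By Lemma \ref{lem:truncation}, the operator $f_ww+f_{sw}sw$
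maps $\La$ into $\La_{(\al)}$. Applying it to $1$ and to $w^{-1}(\al)$ shows
that $f_w+f_{sw}$ and $\al(f_w-f_{sw})$ are regular along $\al$. Thus $f_w$
has at most a simple pole there. If $sw>w$, then $f_{sw}=0$ and it has none.
In both cases $d_wf_w$ is regular along $\al$.

\step{A weight $\vp$ dividing $n_w$:} An element of $W'$ which fixes
$\ker\vp$ pointwise also fixes $z$, so it is trivial. Thus no other element of
$W'$ is congruent to $w$ modulo $(\vp)$. Lemma \ref{lem:truncation}, applied
to $\ep_\la^{-1}f\ep_\mu$, shows that $f_w\,w(\ep_\mu)/\ep_\la$ is regular
along $\vp$. Now $N^-_\la$ and $wN^-_\mu$ are sums of whole weight spaces.
Hence $\vp$ does not divide $w(\ep_\mu)$, and it has the same multiplicity in
$\ep_\la$ as in $n_w$. So $f_w/n_w$ is regular along $\vp$.
\end{proof}

\section{Coulomb branches}\label{sec:coulomb}

\subsection{Homology classes as operators}
The following situation covers both sides of Theorem \ref{th:A}. A torus $\bT$
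acts on a projective variety $Z$, which is stratified by finitely many cells
$C_w$. Each cell is isomorphic to a representation of $\bT$ with no zero
weight, whose origin we also call $w$. Write $v<w$ if $C_v$ lies in the
boundary of $C_w$. Let $V\subset\tilde V$ be representations of $\bT$, let
$\cV\subset Z\times\tilde V$ be an equivariant subbundle, and assume that
\[
R=\{(x,n)\in Z\times V\mid n\in\cV_x\}
\]
is a vector bundle over each cell. The projection $\pi\colon R\to V$ is
proper. For $a\in H^\bT_*(R)$ and $c\in H^*_\bT(Z)$, define
$a(c)\in H^*_\bT(\pt)$ by
\begin{equation}\label{eq:action}
\pi_*(a\cap c)=a(c)\,[V].
\end{equation}

\begin{Lemma}\label{lem:geometry}\hfill
\begin{enumerate}
\item The classes $r_w$ of the closures of the $R|_{C_w}$ are a basis of
$H^\bT_*(R)$ over $H^*_\bT(\pt)$, and
\[
r_w(c)=\frac{\eu(V/R_w)}{\eu(C_w)}\,c|_w+\sum_{v<w}h_{wv}\,c|_v .
\]
Here the $h_{wv}$ are independent of $c$, and their denominators are products
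of weights of cells.
\item Let $V_0\subset V$ be a subrepresentation, and let $\cV_0\subset\cV$ be
an equivariant subbundle contained in $Z\times V_0$. Then
$a\bigl(\eu(\cV/\cV_0)\,c\bigr)$ is divisible by $\eu(V/V_0)$, for all $a$ and
$c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1): The $R|_{C_w}$ form an affine paving of $R$, which gives the basis. Let
$[R_w]$ be the class of the fiber over the point $w$. The difference
$[R_w]-\eu(C_w)r_w$ is supported over $\overline{C_w}$ and restricts to zero
over $C_w$, so it is a combination of the $r_v$ with $v<w$. Invert this
triangular system, and use $[R_v](c)=\eu(V/R_v)\,c|_v$.

(2): The pullback of $\cV/\cV_0$ to $R$ has the equivariant section
$(x,n)\mapsto n$, whose zeros lie in $\pi^{-1}(V_0)$. So
$a\cap c\cap\eu(\cV/\cV_0)$ comes from the homology of $\pi^{-1}(V_0)$. Its
pushforward is therefore a multiple of $[V_0]=\eu(V/V_0)[V]$.
\end{proof}

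Our cells will be Schubert cells in a finite or affine flag variety. In both
cases the weights of $C_w$ are, up to sign, the positive real roots $\beta$
with $s_\beta w<w$, and $s_\beta w$ is always comparable with $w$. Also, each
$b\in H^*_\bT(\pt)$ defines a class on $Z$, by Chern classes of tautological
line bundles. We again call this class $b$; it satisfies $b|_w=w(b)$. In this
way \eqref{eq:action} turns every homology class into an operator on
polynomials.

\subsection{Coulomb branches and principal orders}
Let $I\subset G[[t]]$ be the standard Iwahori, and let $\C^*$ act by loop
rotation, with equivariant parameter $\hbar$. By definition,
\[
F=H_*^{T_Q\times\C^*}(\mathcal R)/(\hbar-1),\qquad
\mathcal R=\{(gI,n)\mid g\in G((t)),\ n\in N[[t]]\cap gN[[t]]\}.
\]
The algebra $U$ is defined in the same way from $G[[t]]$ and $Q\times\C^*$.
The homology of $\mathcal R$ is the limit of that of the varieties $R$ above,
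where $Z$ is a finite union of Schubert varieties in $G((t))/I$ and, for
$D\gg0$,
\[
V=N[[t]]/t^DN[[t]],\qquad \cV_{gI}=gN[[t]]/t^DN[[t]].
\]
We use just two facts about the products, both of which belong to the basic
construction (\cite[\S\S3,\,5]{BFN}; see \cite[\S3]{WebK} for the Iwahori
case):
\begin{itemize}
\item Formula \eqref{eq:action} is an action of the algebra $F$ on $\La$.
\item The algebra $F$ contains $W$, acting on $\La$ as usual, and $U=eFe$.
\end{itemize}
The weight of $t^jN_\vp$ is the function $\vp+j$ on $\ft$. For $k\geq0$, put
\[
E_k=\eu\bigl(N[[t]]/t^kN[[t]]\bigr)=\prod_\vp\prod_{0\leq j<k}(\vp+j),
\]
with the weights $\vp$ of $N$ counted with multiplicity.

\begin{Proposition}\label{prop:coulomb}
The action on $\La$ embeds $F$ in $L\#\Wh$. The left $\La$-module $F$ has a
basis $(r_w)_{w\in\Wh}$ with
\begin{equation}\label{eq:rw}
r_w=\pm\frac{\eu\bigl(N[[t]]/(N[[t]]\cap wN[[t]])\bigr)}
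{\prod_{\beta>0,\ s_\beta w<w}\beta}\;w+\sum_{v<w}h_{wv}\,v ,
\end{equation}
where all denominators are products of affine roots. For $f\in F$ and
$k\geq0$, we have
\begin{equation}\label{eq:E}
f(E_d\La)\subset E_k\La\qquad\text{for all }d\gg0 .
\end{equation}
\end{Proposition}

\begin{proof}
The basis and \eqref{eq:rw} come from Lemma \ref{lem:geometry}(1). The
coefficients of $w$ in \eqref{eq:rw} are nonzero, so the action is faithful.

Suppose that $f$ is supported over $Z$. For $d\gg0$ we have
$t^dgN[[t]]\subset t^kN[[t]]$ for all $gI\in Z$. Enlarge $D$, and apply Lemma
\ref{lem:geometry}(2) with $\cV_0$ and $V_0$ the images of these two spaces.
The bundle $\cV/\cV_0$ is associated to the $I$-module $N[[t]]/t^dN[[t]]$, so
its Euler class is the tautological class $E_d$. This gives \eqref{eq:E}.
\end{proof}

Thus $F$ contains $\La$ and $W$, preserves $\La$, and spans $L\#\Wh$ over $L$.
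That is, it is a {\bf principal flag order}. Since
$L=\operatorname{Frac}(\Gamma)\La$, the algebra $U=eFe$ contains $\Gamma$,
preserves $\Gamma$, and spans $e(L\#\Wh)e\cong(L\#\cM)^W$ over
$\operatorname{Frac}(\Gamma)$. That is, it is a {\bf principal Galois order}
\cite{Har}. The same reasoning applies before setting $\hbar=1$.

\subsection{Representations of Coulomb branches}
Define $\tau_\la\colon\La\to\La$ by $(\tau_\la b)(x)=b(x+\la)$. For
$\la,\mu\in\sC$, taking the linear part $w\mapsto\bar w$ is a bijection
$\lm\Wh\to W'$, and $\tau_\la w\tau_\mu^{-1}=\bar w$. Hence
$\tau_\la(\lm F)\tau_\mu^{-1}\subset L\#W'$. On the other side, convolution
lets $H^{Q'}_*(\lm\bX)$ act by maps from $H^{Q'}_*(X_\mu)=\La$ to
$H^{Q'}_*(X_\la)=\La$.

\begin{Theorem}\label{th:equal}
Assume $(\star)$. The action of $H^{Q'}_*(\lm\bX)$ is faithful, and inside
$L\#W'$ we have
\[
O\cdot H^{Q'}_*(\lm\bX)\;=\;\lm\cD\;=\;O\cdot\tau_\la(\lm F)\tau_\mu^{-1}.
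\]
\end{Theorem}

\begin{proof}
We apply Lemma \ref{lem:recognition} twice.

\step{The Steinberg variety:} Take $Z=G'/B_\mu$, with the cells
$B_\la wB_\mu/B_\mu$ for $w\in W'$, and take $V=N^-_\la$ and
$\cV_{gB_\mu}=gN^-_\mu$. Then $\lm\bX=G'\times^{B_\la}R$, so
$H^{Q'}_*(\lm\bX)=H^{T_Q}_*(R)$, and the convolution action is
\eqref{eq:action}. Order $W'$ by refining the closure order. By Lemma
\ref{lem:geometry}(1), the basis element $r_w$ acts with leading term
$\pm(n_w/d_w)w$ and with poles only along roots of $G'$. In particular the
action is faithful. Each of these operators preserves $\La$, and sends
$\ep_\mu\La$ into $\ep_\la\La$ by Lemma \ref{lem:geometry}(2) with $\cV_0=0$
and $V_0=0$. By \eqref{eq:extend} they lie in $\lm\cD$, so they are a basis of
it.

\step{The Coulomb branch:} The translate $\tau_\la(\vp+j)$ of a weight or
affine root $\vp+j$ equals $\vp$ if $\vp(\la)=-j$, and is a unit of $O$
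otherwise. Thus each affine root becomes either a unit or a root of $G'$.
Likewise, for $k,d\gg0$,
\[
\tau_\la(E_k)\,O=\ep_\la O,\qquad\tau_\mu(E_d)\,O=\ep_\mu O .
\]
So Proposition \ref{prop:coulomb} and \eqref{eq:extend} give
$\tau_\la(\lm F)\tau_\mu^{-1}\subset\lm\cD$.

Now choose a total order on $\lm\Wh$ refining the Bruhat order, and transport
it to $W'$. For $w\in\lm\Wh$, the truncation of $r_w$ to $\lm\Wh$ lies in
$\La_{\fm_\la}\cdot\lm F$ by \eqref{eq:split}. Its leading term is the first
term of \eqref{eq:rw}. We find the factors of this term which vanish at $\la$.

The positive affine roots $\beta$ vanishing at $\la$ correspond bijectively to
the pairs $\pm\al$ of roots of $G'$. For these, $s_\beta w\in\lm\Wh$ has
linear part $s_\al\bar w$. So the denominator translates to $d_{\bar w}$ times
a unit.

The weights $\vp+j$ of $N[[t]]$ vanishing at $\la$ correspond to the weights
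$\vp$ of $N^-_\la$. For these, $w^{-1}(\vp+j)=\bar w^{-1}\vp+j'$ vanishes at
$\mu$. Hence $t^jN_\vp\subset wN[[t]]$ if and only if
$j'=-(\bar w^{-1}\vp)(\mu)\geq0$, that is, if and only if
$N_\vp\subset\bar wN^-_\mu$. So the numerator translates to $n_{\bar w}$ times
a unit. The translated truncations are therefore a basis of $\lm\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
We have already seen that $U$ is a principal Galois order. Assume $(\star)$
for the first two steps.

\step{$\Fh$:} By Lemma \ref{lem:completion} and Theorem \ref{th:equal}, the
space $\lm\Fh$ is the $\fm_0$-adic completion of $\lm\cD$, and hence of
$H^{Q'}_*(\lm\bX)$. The latter has a finite homogeneous $\La$-basis, so this
is its completion by degree. On both sides the product is induced by
composition of operators. Note that $\tau_\la$ carries $\fn_\la$ to the
augmentation ideal $\fn$ of $\La^{W'}=H^*_{Q'}(\pt)$.

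\step{$\Uh$:} The map $q\colon X_\la\to Y_\la$ is a bundle with fiber
$P_\la/B_\la$, and the Levi of $P_\la$ has Weyl group $W_\la$. Let
$\iota_\la\in H^{Q'}_*(X_\la\times_NY_\la)$ be the class of the graph of $q$.
Let $\sigma_\la\in H^{Q'}_*(Y_\la\times_NX_\la)$ be the class of the
transposed graph, capped with $\eu(T_q)/\#W_\la$, where $T_q$ is the relative
tangent bundle. Localization on the fiber gives
$q_*(\eu(T_q)b)=\sum_{w\in W_\la}w(b)$. So $\sigma_\la\iota_\la=1$, and
$\iota_\la\sigma_\la$ acts on $\La$ as $e_\la$. By faithfulness,
$a\mapsto\iota_\la a\sigma_\mu$ is a multiplicative isomorphism
\[
H^{Q'}_*(\lm\bY)\cong e_\la H^{Q'}_*(\lm\bX)e_\mu .
\]
Now apply Lemma \ref{lem:spherical}.

\step{Flavor parameters:} By the bases $r_w$, replacing $T_Q$ with a subtorus
containing $T$ has the effect of dividing $F$ and $H^{Q'}_*(\lm\bX)$ by the
characters trivial on that subtorus. The same then holds for the summands $U$
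and $H^{Q'}_*(\lm\bY)$. Quotients by flavor parameters commute with our
completions, which are finitely generated over $\widehat O$.

For arbitrary $Q$, the group $Q\times\C^*$, with $\C^*$ scaling $N$, satisfies
$(\star)$. Replacing $\la,\mu$ with $(\la,0),(\mu,0)$ changes none of the
varieties. Setting the new parameter to $0$ thus proves
\eqref{eq:equivariant} for $Q$. Dividing further by the characters of $Q/G$,
which correspond under $\tau_\la$ to the specialized flavor parameters, proves
it with $G'$ in place of $Q'$.

\step{$F^{(1)}$ and $U^{(1)}$:} The variety $\lm\bX=G'\times^{B_\la}R$ has no
odd homology, since $G'/B_\la$ and $R$ have none. If $G'$ is connected, the
spectral sequence for equivariant homology therefore degenerates. So
forgetting equivariance, which respects convolution, identifies
$H^{Q'}_*(\lm\bX)/\fn$ with $H_*(\lm\bX)$. The same follows for the summand
given by $\lm\bY$, and the argument applies equally to $G'$-equivariant
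homology. This proves \eqref{eq:ordinary}.
\end{proof}

\begin{Remark}\label{rem:disconnected}
The algebra ${}_\la F^{(1)}_\la$ is free of rank $\#W'$ over $\La/\fn\La$, so
its dimension is at least $(\#W')^2$. The Steinberg variety formed with
$(G')^\circ$ has homology of dimension $(\#W^\circ)^2$, where $W^\circ$ is the
Weyl group of $(G')^\circ$. So the statement with the connected group can hold
only if $G'$ is connected.

For example, take $G=Q=PGL_2$, $N=0$ and $\al(\la)=\frac12$. No root is
integral, but $W'=S_2$. We get
${}_\la U^{(1)}_\la\cong(\Bbbk[x]/x^2)\#S_2$, which has two simple modules.
The algebra $H_*({}_\la\bY_\la)$ is $\Bbbk$ if formed with $(G')^\circ=T$, and
$M_2(\Bbbk)$ if formed with $G'=N_G(T)$. Thus the hypothesis for
\eqref{eq:ordinary} cannot be dropped.
\end{Remark}

\section{On a conjecture of Mazorchuk}\label{sec:mazorchuk}

Take $\Bbbk=\C$ and
\[
G=\prod_{k<n}GL_k,\qquad Q=G\times(\C^*)^n,\qquad
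N=\bigoplus_{k<n}\operatorname{Hom}(\C^{k+1},\C^k).
\]
The weights of $N$ are $x_{k,i}-x_{k+1,j}$. As in \cite{Web}, we use the
following identification \cite[\S3.5]{Wee}. Once the flavor parameters
$x_{n,j}$ are specialized, $U$ is the corresponding central quotient of
$U(\mathfrak{gl}_n)$, and $\Gamma$ is its Gelfand-Tsetlin subalgebra. In these
coordinates, the numerators in the Gelfand-Tsetlin formulas vanish when a
weight of $N$ passes from $0$ to $1$, and the patterns are the points with
\[
\la_{k+1,i}-\la_{k,i}\in\Z_{\geq0},\qquad\la_{k,i}-\la_{k+1,i+1}\in\Z_{>0}.
\]
The fiber over a pattern contains exactly one finite-dimensional module, and
the pattern has multiplicity one in it.

For such a $\la$ we have $G'=G$ and $P_\la=B_\la$, and $N^-=N^-_\la$ is
spanned by the weights with $j\leq i$. By Theorem \ref{th:A}, the fiber is the
set of simple modules over $A=H_*({}_\la\bX_\la)$. For $w\in W$, put
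\[
\delta(w)=\dim\bigl(wN^-/(N^-\cap wN^-)\bigr)-\ell(w).
\]

\begin{Lemma}\label{lem:small}
The algebra $A$ has only one simple module if and only if $\delta(w)>0$ for
all $w\neq1$.
\end{Lemma}

\begin{proof}
Grade $A$ by placing $H_{2\dim X_\la-i}$ in degree $i$. The part of
${}_\la\bX_\la$ where the two flags are in relative position $w$ is an affine
bundle over $G/B_\la$, of dimension $\dim X_\la-\delta(w)$. It contributes to
$A$ a copy of $H^*(G/B_\la)$ beginning in degree $2\delta(w)$. So the
condition on $\delta$ says that $A_{\leq0}=\C$, and then $A$ is local.

For the converse, let $p\colon X_\la\to N$ be the projection. By
\cite[Th.~8.6.7 and 8.6.12]{CG}, we have
$A=\operatorname{Ext}^*(p_*\C,p_*\C)$ as graded algebras, and the simple
$A$-modules are the nonzero multiplicity spaces in the decomposition of
$p_*\C$ into shifted simple perverse sheaves. If the one-dimensional simple
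module is the only one, then $p_*\C$ is a single shifted simple perverse
sheaf. Hence $A_{\leq0}=\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
For a permutation $v$, let $H_v(a,b)=\#\{j\leq a\mid v(j)>b\}$, and put
\[
h_v(a,b)=H_v(a,b)-\max(a-b,0)
=\min\bigl(\#\{j\leq a\mid v(j)>b\},\ \#\{j>a\mid v(j)\leq b\}\bigr).
\]
Write $\langle u,v\rangle=\sum_ih_v(i,u(i))$, summed over the domain of $u$.
Let $w=(w_1,\dots,w_{n-1})$ with $w_k\in S_k$, and set $w_n=1$. Then
\[
\dim\bigl(wN^-/(N^-\cap wN^-)\bigr)=\sum_{k<n}\sum_iH_{w_{k+1}}(i,w_k(i)),
\qquad
\ell(w)=\sum_{k<n}\sum_iH_{w_k}(i,w_k(i)).
\]
In the difference we may replace $H$ by $h$. Since $h_v=0$ for $v=1$, we
obtain
\begin{equation}\label{eq:delta}
\delta(w)=\sum_{k=2}^{n-1}
\bigl(\langle w_{k-1},w_k\rangle-\langle w_k,w_k\rangle\bigr).
\end{equation}

\step{$n\leq5$:} We claim that $\langle u,v\rangle\geq\langle v,v\rangle$ for
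$u\in S_3$ and $v\in S_4$, with strict inequality if $u=1$ and $v\neq1$.
Adding fixed points does not change either side. So the claim makes every term
of \eqref{eq:delta} nonnegative, and makes the term for the least $k$ with
$w_k\neq1$ positive. Lemma \ref{lem:small} then finishes this case.

Call $i$ a {\bf middle} of $v$ if there are $j<i<j'$ with $v(j)>v(i)>v(j')$.
In $S_4$, the number $h_v(i,v(i))$ is $1$ for a middle and $0$ otherwise, so
$\langle v,v\rangle$ counts the middles. A middle has $i,v(i)\in\{2,3\}$. Note
also that
$\langle1,v\rangle=\sum_j\max(v(j)-j,0)=\sum_j\max(j-v(j),0)$.
\begin{itemize}
\item If there is no middle, then $\langle v,v\rangle=0$, while
$\langle1,v\rangle>0$ for $v\neq1$.
\item If there is one middle $i$, then $h_v\geq1$ on
$\{i-1,i\}\times\{v(i)-1,v(i)\}$. The graph of $u$ meets every $2\times2$
block in $\{1,2,3\}^2$, so $\langle u,v\rangle\geq1$. Moreover
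$(v(j)-j)+(j'-v(j'))\geq4$, so $\langle1,v\rangle\geq2$.
\item If there are two middles, then $v(1)=4$ and $v(4)=1$. So $h_v\geq1$ on
all of $\{1,2,3\}^2$, and $\langle u,v\rangle\geq3$.
\end{itemize}

\step{$n\geq6$:} We use the element found in \cite[\S6]{Web}. In one-line
notation it has $w_3=321$, $w_4=2143$, $w_5=14325$, and all other $w_k=1$. The
functions $h_{w_3}$, $h_{w_4}$, $h_{w_5}$ are the indicator functions of
$\{1,2\}^2$, of $\{(1,1),(3,3)\}$, and of $\{2,3\}^2$, respectively. So
\eqref{eq:delta} gives
\[
\delta(w)=(2-1)+(0-0)+(0-1)=0 .
\]
By Lemma \ref{lem:small}, the fiber contains a second simple module, which
must be infinite-dimensional.
\end{proof}

\end{document}
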